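\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Critical links and pattern transitions in an exactly solvable network of coupled maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random links can switch a lattice of oscillators from one dynamical pattern to another. For spiral waves in coupled map lattices these transitions are known from simulations, which revealed no property that distinguishes the responsible links. We treat the problem analytically in the model of Song \emph{et al.}, in an open parameter domain where the local map is steep, starting from a three-armed spiral given in closed form. We prove three results. (1) A single generic link destroys the spiral if and only if it closes a loop that outpaces the spiral tip. This is an explicit condition on its orientation, its length modulo eight and the local phase, and a random link meets it with limiting probability $11/512$. The time to destruction grows as the product of the length of the link and its distance from the tip. (2) Among the links compatible with the wave, a fraction $23/32$ of all links, a generic set destroys the spiral exactly when an associated graph has a negative cycle. The survival probability is exponentially small in the number of links, however large the system. (3) Dense random links around the tip produce a pinned spiral of known period, rotating about a synchronous core of period two.
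\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rotating waves organize the activity of many extended systems, from chemical reactions to heart muscle~\cite{CH}. When the elements of such a system communicate over long distances as well as with their neighbors, the medium becomes a complex network. One would then like to know which connections a wave tolerates, and what replaces the wave when it fails.

These questions have mostly been approached by simulation. Small-world connections were found to change the stability of spirals~\cite{He}, to trap their tips~\cite{Wang}, and to create spirals or suppress them~\cite{Sinha}. Loops through long-range links were identified as sources of target waves~\cite{Qian}, and a single shortcut on a ring was shown to shorten the period of a wave or to be blocked by it~\cite{Isele}. The work closest to ours is that of Song \emph{et al.}~\cite{Song}, who added random links to a coupled map lattice carrying a three-armed spiral. They reported that short links near the tip are the most damaging, and that the spiral gives way successively to synchronization, a chimera-like state and a pinned spiral. They also observed that one link can decide the outcome. Such critical links could not be told from the others by length, local connectivity or any other topological measure tested.

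Exact results exist for idealized automata. Gravner, Lyu and Sivakoff~\cite{GLS} solved the three-color cyclic and Greenberg--Hastings automata on arbitrary graphs by lifting them to a maximum rule on a covering graph; see also Ref.~\cite{CG}. Spiral patterns are known in max-plus models~\cite{TSU}. These results do not cover coupled maps. In the solution of Ref.~\cite{GLS} the winding number of every cycle is conserved, whereas the maps considered here can slip in phase. To our knowledge, no criterion for critical links and no random-link transition has been derived for a spiral in a coupled map lattice.

We obtain both for the model of Ref.~\cite{Song}. When the local map is steep, the model reduces exactly to a three-state rule. We find an invariant class of states without slips, to which the lifting idea of Ref.~\cite{GLS} can be adapted, and we treat the spiral core, the slipping links and the densely connected core separately. Our parameter domain does not include the values quoted in Ref.~\cite{Song}. We show that at those values the equations as printed lock synchronous clusters in place, so that a theory of propagating spirals has to use other values.

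Section~\ref{sec:model} contains the reduction, its solution and the spiral. Section~\ref{sec:transition} treats the transitions caused by sparse and by dense links. Section~\ref{sec:critical} classifies single links, and Sec.~\ref{sec:discussion} discusses the scope of the results.

\section{Model and method}\label{sec:model}

\paragraph*{Network model.}
The variables $x_i\in[0,1)$ obey
\begin{equation}\label{eq:model}
x_i(n+1)=(1-\varepsilon)f[x_i(n)]+\frac{\varepsilon}{k_i}\sum_{j\sim i}f[x_j(n)],
\end{equation}
where $k_i$ is the degree of node $i$, $0<\varepsilon<1$, and
\begin{equation}
f(x)=\begin{cases}ax,&x<1/a,\\ b,&x\ge 1/a.\end{cases}
\end{equation}
Every weight in Eq.~(\ref{eq:model}) is at least $w=\min\{1-\varepsilon,\varepsilon/k_{\max}\}$, where $k_{\max}$ is the largest degree after the links have been added. All theorems below assume
\begin{equation}\label{eq:domain}
\frac{1}{w^2a^3}<b<\frac1{a^2}.
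\end{equation}
This open domain is nonempty whenever $a>w^{-2}$. An example for $k_{\max}=5$ is $(a,b,\varepsilon)=(50,\,3\times10^{-4},\,5/6)$. As in Ref.~\cite{Song}, an isolated node has the superstable orbit $b\to ab\to a^2b\to b$.

\paragraph*{Reduction to three states.}
A node is in state $A$, $B$ or $C$ if $x_i$ lies, respectively, in
\[
\Big[\frac1{w^2a^3},\frac1{a^2}\Big),\qquad \Big[\frac1{wa^2},\frac1a\Big),\qquad \Big[\frac1a,1\Big).
\]
Suppose that every node is in one of these states, and say that a node \emph{sees} itself and its neighbors. A node that sees a $B$ takes a value of at least $wa/(wa^2)=1/a$, and becomes $C$. A node that sees an $A$ but no $B$ takes a value in $[1/(wa^2),1/a)$, and becomes $B$. A node that sees only $C$ takes the value $b$, and becomes $A$.

The sum thus acts as a maximum, as in ultradiscretization~\cite{TTMS}, although no limit is taken. The initial symbols determine the values at the $A$ nodes after one step, at the $B$ nodes after two steps, and at all nodes after three. Perturbations within the intervals are therefore erased, and the orbits found below are superstable.

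For a set $U$ of nodes, let $DU$ be the set of nodes that see some node of $U$, and $EU$ the set of nodes that see only nodes of $U$. These are the dilation and erosion of mathematical morphology~\cite{Serra}. Directly from the definitions, $DU\subset V$ is equivalent to $U\subset EV$. Hence $DEU\subset U\subset EDU$ and $DED=D$. The sets of nodes in the three states evolve by
\begin{equation}\label{eq:rule}
\begin{gathered}
A_{n+1}=EC_n,\qquad C_{n+1}=DB_n,\\
B_{n+1}=DA_n\setminus DB_n .
\end{gathered}
\end{equation}
Since $A_{n+2}=EDB_n$ and $B_{n+2}\subset DEC_n$, it follows that
\begin{equation}\label{eq:rec}
\begin{gathered}
B_{n+3}=DB_n\setminus DB_{n+2},\\
B_n\subset A_{n+2},\qquad B_{n+2}\subset C_n .
\end{gathered}
\end{equation}

\paragraph*{Solution for smooth states.}
Label $A,B,C$ by $0,1,2$. A \emph{height} $h$ is an integer function that equals the label modulo $3$ and changes by at most one along each edge. It is in general multivalued, so we work on a covering graph on which it is single valued, such as the universal cover. Put $H_m=\{h\ge m\}$. A state has \emph{width} $r$ if, for all $m$,
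\begin{equation}\label{eq:width}
\begin{gathered}
D^rH_{3m+1}\subset H_{3m},\qquad D^rH_{3m+2}\subset H_{3m+1},\\
D^{r+2}H_{3m+3}\subset H_{3m+2}.
\end{gathered}
\end{equation}
We call states of width $1$ \emph{smooth}. They are exactly the states in which no walk reads $ACB$ or $ACCB$. In a state of width $2$, no node sees all three states.

The \emph{winding number} of a directed cycle is its number of steps from $A$ to $B$ minus its number of steps from $B$ to $A$. It is the increment along the cycle of $g=\lfloor (h-1)/3\rfloor$. As a function of time, $g$ counts the oscillations of a node.

\begin{theorem}\label{th:smooth}
On any connected network, a state of width $r\ge1$ keeps this property and all its winding numbers, and
\begin{equation}\label{eq:max}
g_{n+3}(i)=1+\max\{g_n(j): i\text{ sees }j\}.
\end{equation}
If the network is finite, it synchronizes if and only if all winding numbers vanish. Moreover $g_n/n\to(1+\mu)/3$, where $\mu\ge0$ is the largest ratio of winding number to length over its directed cycles.
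\end{theorem}

\begin{proof}
Define
\begin{equation}\label{eq:level}
H'_{m+1}=\begin{cases}DH_m,&m\equiv0,1\pmod3,\\ EH_m,&m\equiv2\pmod 3.\end{cases}
\end{equation}
From Eq.~(\ref{eq:width}),
\begin{align*}
D^rH'_{3m+2}&=D^{r+1}H_{3m+1}\subset DH_{3m}=H'_{3m+1},\\
D^{r+2}H'_{3m+3}&\subset D^{r+1}H_{3m+2}\subset DH_{3m+1}=H'_{3m+2},\\
D^rH'_{3m+4}&=D^{r+1}H_{3m+3}\subset EH_{3m+2}=H'_{3m+3}.
\end{align*}
So the $H'_m$ are the level sets of a height $h'$ of width $r$. Because $H_{m+1}\subset H'_{m+1}\subset H_{m-1}$, we have $h'-h\in\{0,1,2\}$.

The heights seen by a node form an interval. Hence $h'=3m+2$ exactly when the node sees the height $3m+1$, and $h'=3m+3$ exactly when it sees only the height $3m+2$. This is rule~(\ref{eq:rule}), so $h'$ is a height of the next state. A deck transformation that shifts $h$ by a constant shifts $h'$ by the same constant, and the winding numbers are conserved.

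Three applications of Eq.~(\ref{eq:level}) give $H_{3m+4}(n+3)=DEDH_{3m+1}(n)=DH_{3m+1}(n)$, which is Eq.~(\ref{eq:max}). The other level sets are recovered from
\begin{equation}\label{eq:recover}
\begin{aligned}
H_{3m+2}(n)&=DH_{3m+1}(n-1),\\
H_{3m+3}(n)&=EDH_{3m+1}(n-2).
\end{aligned}
\end{equation}

The rest of the argument follows Ref.~\cite{GLS}. By Eq.~(\ref{eq:max}), $g_{3k}(i)-g_0(i)-k$ is the largest increment of $g_0$ along a walk of at most $k$ steps from $i$. Splitting a walk into cycles and a path, and repeating an optimal cycle, shows that this is $\mu k+O(1)$. If all winding numbers vanish, $g_n$ is a function on the finite network and becomes constant in space. So does $h_n$, by Eq.~(\ref{eq:recover}). Conversely, a synchronous state has no winding.
\end{proof}

We will use two further facts from this proof. The state of a node at time $n$ is determined by $g_n,g_{n-1},g_{n-2}$ within distance two of it. The increments of $h$ at a node are determined by its own sequence of states.

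\paragraph*{An exact spiral wave.}
On the infinite square lattice with coordinates $(\xi,\eta)$, define a phase modulo $8$ by
\begin{equation}\label{eq:psi}
\psi=\begin{cases}
-\xi-\eta,&\xi\le1,\ \eta\le-1,\\
2-\xi+\eta,&\xi\le-1,\ \eta\ge-1,\\
3+\xi+\eta,&\xi\ge0,\ \eta\ge1,\\
5+\xi-\eta,&\xi\ge2,\ \eta\le1.
\end{cases}
\end{equation}
The formulas agree where they overlap. At the two remaining nodes, the \emph{core}, put $\psi(0,0)=3$ and $\psi(1,0)=7$. A neighbor with phase $\psi-1$ is a \emph{parent}, and one with phase $\psi+1$ is a \emph{child}. Outside the core, adjacent phases differ by at most one, and every node has a parent and a noncore child.

The \emph{position} of a node at time $n$ is $p=\psi-3n \bmod 8$. The node is \emph{regular} if its state is $\sigma(p)$, where
\begin{equation}\label{eq:sigma}
\sigma(0),\dots,\sigma(7)=B,B,A,A,C,C,C,C.
\end{equation}
In the spiral, all noncore nodes are regular. A core node is $B$ at position $1$, $A$ at position $3$, and $C$ otherwise.

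To check that this is an orbit, call a neighbor \emph{harmless} to a node at position $p$ in three cases: it is $C$; it is $A$ and $p\ne5,6$; or it is $B$ and $p\in\{7,0,1,2\}$. Regular neighbors at positions $p$ and $p\pm1$ are harmless. Consider a regular node with a regular parent, a regular child and only harmless neighbors. It sees a $B$ for $p=7,0,1,2$, an $A$ but no $B$ for $p=3,4$, and only $C$ for $p=5,6$. Its next state is therefore $\sigma(p-3)$, and it stays regular. The parent is needed only for $p=2,4$, when a core parent has the regular state.

If the core node $(1,0)$ is at position $p$, its noncore neighbors are at $p+1$, $p$ and $p-2$. It is harmless to them at $p=1$ and $p=3$, and hence always. The other core node is at $p+4$. Thus $(1,0)$ sees a $B$ for $p=0,1,2,3,5,7$, an $A$ but no $B$ for $p=4$, and only $C$ for $p=6$, which reproduces its prescribed states. The symmetry $(\xi,\eta,\psi)\mapsto(1-\xi,-\eta,\psi+4)$ takes care of $(0,0)$.

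We have obtained a spiral of period $8$ whose three arms travel outward. Its \emph{tip} is the block $Q=[-1,2]\times[-1,1]$, made of the core and a rim of ten nodes. A \emph{quadrant} is one of the four regions extending diagonally from a corner of $Q$, such as $\{\xi\ge2,\eta\ge1\}$. In a quadrant, $\psi$ is a constant plus the distance to $Q$. Distances and link lengths are counted in lattice steps.

\paragraph*{Locking at weak coupling.}
Reference~\cite{Song} quotes $(a,b,\varepsilon)=(2.5,0.1,0.166)$. Let $P$ be a $5\times5$ block with its corners removed, whose nodes have their four lattice neighbors and no added links. At these values, \emph{if $x\ge0.4$ throughout $P$ at time $n$, then $x<0.4$ on $P$ at times $n+1$ and $n+2$, and $x\ge0.4$ on $P$ at time $n+3$, whatever the state elsewhere.}

To see this, write $y=f(x)<1$ and $e=\varepsilon/4=0.0415$. Let $m_i\le2$ be the number of neighbors of $i\in P$ outside $P$. Then $x_i(n+1)\le0.1+0.9em_i<0.4$. An outside neighbor $j$ with $y_j(n)\ge0.48$ has $x_j(n+1)\ge0.834\times0.48>0.4$, and so $y_j(n+1)=0.1$. Whether or not $y_j(n)\ge0.48$, we get $2.085[y_j(n)-0.1]+y_j(n+1)\le1.9765$. Two steps of Eq.~(\ref{eq:model}) now give
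\[
x_i(n+2)\le0.2085+e\,(1+1.7265\,m_i+0.0934\,s_i),
\]
where $s_i$ is the sum of $m_j$ over the neighbors of $i$ in $P$. If $m_i=2$, then $s_i=1$ and the bound is below $0.398$. If $m_i\le1$, then $s_i\le8$ and it is below $0.36$. Finally, $x_i(n+3)\ge(1-2e)^3a^2b>0.48$.

No front can cross such a patch, and two patches of different phase rule out global synchronization. The moving clusters reported in Ref.~\cite{Song} presumably correspond to a different value or normalization of the coupling.

\section{Pattern transitions}\label{sec:transition}

Following the protocol of Ref.~\cite{Song}, we start from the spiral at $n=0$ and add links inside a central region
\[
K=[-\lambda,\lambda+1]\times[-\lambda,\lambda].
\]
The spiral \emph{survives} if the rim of $Q$ stays regular for all time. Otherwise it is \emph{destroyed}, and $T$ denotes the first time at which a rim node is irregular. Section~\ref{sec:critical} describes the large-scale change of pattern that leads up to this event.

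\paragraph*{Sparse links and negative cycles.}
A set of $M$ links is \emph{generic} if its $2M$ endpoints are at mutual distance at least $5$ and satisfy $|\xi|,|\eta|\ge M+4$. For fixed $M$, random links are generic with probability tending to one as $\lambda\to\infty$.

A link is \emph{compatible} if the phases of its endpoints differ by at most $2$ modulo $8$, or form one of the pairs $\{0,3\}$, $\{2,5\}$, $\{6,1\}$. This holds for $46$ of the $64$ ordered pairs of phases.

It is convenient to use an auxiliary network with a rewired core. Delete the edges $(0,0)$--$(1,0)$, $(1,0)$--$(1,1)$ and $(0,0)$--$(0,-1)$. Insert $(1,0)$--$(2,1)$ and $(0,0)$--$(-1,-1)$, and keep the added links. Every node now has a parent and a child, and $\psi$ changes by at most one along every edge other than the links. Give a step from $i$ to $j$ the \emph{cost}
\begin{equation}\label{eq:cost}
1-\delta,\qquad \delta\equiv\psi(j)-\psi(i)\pmod 8,\quad|\delta|\le3 .
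\end{equation}
A step to a child is free, and a lattice step that reduces the distance to $Q$ costs $2$. Only links can have negative cost, namely $-1$ or $-2$. Let $\Phi_k(i)\le0$ be the least cost of a walk of at most $k$ steps ending at $i$.

\begin{theorem}\label{th:cycle}
A generic set of compatible links destroys the spiral if and only if the auxiliary network has a cycle of negative cost. If there is no such cycle, every node eventually has period $8$.
\end{theorem}

\begin{proof}
Start the auxiliary network with all nodes regular, including the core. While the rim is regular, the core is unperturbed in both networks, since all its neighbors lie in $Q$. A rim node adjacent to the core in either network has a parent and a noncore child in $Q$. Its inputs from $Q$ alone therefore give the regular next state in both networks. Rule~(\ref{eq:rule}) takes a maximum over inputs, and the inputs from outside $Q$ are the same. By induction, the two orbits agree off the core up to and including the first time at which the rim is irregular. It suffices to study the auxiliary network.

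Lift $\psi$ to an integer function $\Psi$ on the universal cover, using the increments $\delta$. Compatibility ensures that
\begin{gather*}
H_{3m+1}=\{\Psi\le1-8m\},\qquad H_{3m}=\{\Psi\le3-8m\},\\
H_{3m-1}=\{\Psi\le7-8m\}
\end{gather*}
define a height of the initial state. A walk $ACB$ or $ACCB$ would raise $\Psi$ by at least $5$ in at most three steps, and by genericity it contains at most one link. That link would join the phases $\{3,6\}$, $\{4,7\}$ or $\{5,0\}$, none of which is compatible. The state is therefore smooth.

A walk of $\ell$ steps from $j$ to $i$ costs $\ell-\Psi(i)+\Psi(j)$, and it can be extended backward through parents at no cost. So the minimum of $\Psi$ over the nodes within $k$ network steps of $i$ is $\Psi(i)+\Phi_k(i)-k$.

We also have $DE\{\Psi\le7\}=\{\Psi\le7\}$, and likewise for shifts by multiples of $8$. Indeed, by compatibility the erosion contains all nodes with $\Psi\le5$. It also contains all nodes with $\Psi=6$ that are not endpoints, and by genericity every node has a parent that is not an endpoint.

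These two facts and Eq.~(\ref{eq:level}) give $g_0,g_1,g_2$. Equation~(\ref{eq:max}) then gives the full solution,
\begin{equation}\label{eq:solution}
g_n=\Big\lfloor\frac{1+3n-\Psi-\Phi_{\kappa(n)}}8\Big\rfloor ,
\end{equation}
where $\kappa(3k)=\kappa(3k+2)=k$ and $\kappa(3k+1)=k+1$. The orbit without links corresponds to $\Phi=0$.

If there is a negative cycle, then $\Phi_k(i)<0$ at a rim node $i$ for all large $k$. For at least one of any eight consecutive such $k$, the counter $g_{3k}(i)$ exceeds its unperturbed value. The states of $i$ must then have deviated, and the spiral is destroyed.

If there is no negative cycle, an optimal walk can be taken to be a path, whose links contribute at least $-2M$ to the cost. The passage from an endpoint to any node within distance two of $Q$ costs at least $2M$, by genericity. So $\Phi_k=0$ at all these nodes, and the rim stays regular. At every node $\Phi_k$ is a nonincreasing integer sequence bounded below by $-2M$. It is eventually constant, and Eq.~(\ref{eq:solution}) yields period $8$.
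\end{proof}

\paragraph*{Survival probability.}
Say that $u$ is \emph{downstream} of $v$ if the two nodes lie in the same quadrant and $u$ is at least as far from $Q$ as $v$ in each coordinate. Call a link $\{u,v\}$ of length $d$ \emph{re-entrant}, with gain $\gamma$, if $u$ is downstream of $v$ and one of the following holds:
\begin{equation}\label{eq:reentrant}
\begin{aligned}
&d\equiv6\pmod 8 &&(\gamma=1),\\
&d\equiv5\pmod 8,\quad \psi(v)\in\{1,3,5\} &&(\gamma=2).
\end{aligned}
\end{equation}
Since $\psi(u)\equiv\psi(v)+d$, such a link is compatible, and the step $u\to v$ costs $-\gamma$. The return from $v$ to $u$ through the lattice is free, so the link closes a negative cycle.

Choose two nodes of $K$ uniformly and let $\lambda\to\infty$. One is downstream of the other with probability $\frac14\cdot\frac12=\frac18$. Their phases become uniform, mutually independent, and independent of their rescaled locations. A random link is thus re-entrant with limiting probability
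\begin{equation}\label{eq:prob}
\frac18\Big(\frac18+\frac18\cdot\frac38\Big)=\frac{11}{512}.
\end{equation}

Now draw $M$ links independently and uniformly from the compatible ones, and let $P_M$ be the probability of survival. Each link is re-entrant with limiting probability $(11/512)/(23/32)=11/368$, and one such link suffices for destruction. Each link has $|\delta|\le1$ with limiting probability $24/46$, and if all of them do, no cost is negative. By Theorem~\ref{th:cycle}, as $\lambda\to\infty$,
\begin{equation}\label{eq:survival}
\Big(\frac{12}{23}\Big)^M-o(1)\le P_M\le\Big(\frac{357}{368}\Big)^M+o(1).
\end{equation}
The loss of the spiral is thus governed by the number of links, and takes place at vanishing link density. It remains gradual in an arbitrarily large system.

\paragraph*{Dense links and the pinned spiral.}
Let $O$ be the lattice with $K$ removed. Let $\Gamma\subset O$ be the rectangular ring of $8\lambda+10$ nodes around $K$.

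\begin{theorem}\label{th:pinned}
Let $\lambda$ be odd, and link each nonadjacent pair in $K$ independently with probability $\rho\ge100\lambda^{-1}\ln\lambda$. With probability tending to one as $\lambda\to\infty$, the following holds. From $n=1$ on, the interior nodes of $K$ alternate synchronously between $C$ and $A$. For large $n$, the clusters $B_n,B_{n+1},B_{n+2}$ meet $\Gamma$ in three arcs, whose lengths are $|\Gamma|/4$, $|\Gamma|/4$ and $|\Gamma|/2$ in some order, up to $O(1)$. Each arc advances by one node every three steps, so the arms rotate with period $24\lambda+30$.
\end{theorem}

\begin{proof}
A \emph{comb} is a set of $\lfloor\lambda/20\rfloor$ nodes spaced eight apart along one side of $K$, avoiding its corners. There are $O(\lambda)$ combs. The probability that some node of $K$ sees no node of some comb is $O(\lambda^3)(1-\rho)^{\lfloor\lambda/20\rfloor}=o(1)$. Assume that this does not occur. Then all of $K$ becomes $C$ whenever some comb is in state $B$. We first solve the dynamics on $O$ alone, and then compare it with the true dynamics.

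\emph{Step 1.} Start $O$ at time $1$ with all nodes regular, and mark the resulting orbit by hats. Operators applied to this orbit act within $O$. The orbit has width $2$. Lift $\psi$ to $\Psi$ on the helicoidal cover of $O$, and put $S(\theta)=\{\Psi\le\theta\}$. At time $1$ the level sets $H_1,H_0,H_{-1},H_{-2}$ are $S(4),S(6),S(10),S(12)$. Every node of $O$ has a child in $O$, so $ES(10)=S(9)$. By Eq.~(\ref{eq:level}), for $k\ge1$ the sets $\hat B_{3k-1},\hat B_{3k},\hat B_{3k+1}$ are the projections of
\begin{equation}\label{eq:arcs}
\begin{gathered}
D^kS(6)\setminus D^kS(4),\qquad D^kS(9)\setminus D^{k+1}S(6),\\
D^kS(12)\setminus D^{k+1}S(9).
\end{gathered}
\end{equation}

Mapping each node of $O$ to the nearest node of $\Gamma$ increases neither distances nor $\Psi$. On the lifted ring, which is a line, these dilations can therefore be computed within that line. By Eq.~(\ref{eq:psi}), $\Psi$ has one minimum near the middle of each side of $\Gamma$, occupying one or two nodes, and it rises with unit slope toward the corners. Successive minima are $2\lambda+O(1)$ apart. Their values $\lambda+2j$ run through the odd integers in order.

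The forward end of $D^kS(\theta)$ thus lies $k+O(1)$ nodes beyond the last minimum of value at most $\theta$, and moves by exactly one node when $k$ increases by one. For $k\ge\lambda+O(1)$ the set is a half-line. The intervals $(4,6]$, $(6,9]$ and $(9,12]$ contain one, two and one odd integers. This gives the asserted arcs for the hatted orbit.

We also need that every $\hat B_n$ contains the outer neighbors of a comb. For $k\ge\lambda/2$, each set in Eq.~(\ref{eq:arcs}) contains an arc of length $\lambda-O(1)$, at least half of which lies on one side of $\Gamma$. For $k<\lambda/2$, a stretch of $\lambda/2-O(1)$ nodes of a side is farther than $k+1$ from all minima. There $D^jS(\theta)=S(\theta+j)$ for $j\le k+1$, so $\hat B_n$ has the regular period-eight pattern. Both cases provide a comb. The regular sets $\hat B_1$ and $\hat A_1$ provide one as well.

\emph{Step 2.} We show by induction that $B_n\cap O=\hat B_n$ for $n\ge1$, and that $K\subset C_n$ for odd $n$. The set $B_0$ contains a comb, so $K\subset C_1$. A neighbor in state $C$ has no influence, so the two orbits agree on $O$ at times $1$ and $2$.

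Let $t\ge2$ be even. A node $z\in K$ lies in $B_t$ exactly when it has no neighbor in $\hat B_{t-1}$ and has a neighbor in $\hat A_1$ (if $t=2$) or in $\hat B_{t-3}$ (if $t\ge4$). This follows from Eqs.~(\ref{eq:rule}) and (\ref{eq:rec}). Since $\hat B_{t-3}\subset\hat A_{t-1}$, each such $z$ has a neighbor $o'\in\hat A_{t-1}$. A node of a comb has only one neighbor in $O$, so Step 1 shows that $B_t$ contains a comb. Hence $K\subset C_{t+1}$.

In the recurrence~(\ref{eq:rec}), a node $z\in B_t\cap K$ can affect a neighbor $o\in O$ only by removing it from $B_{t+1}$ or by adding it to $B_{t+3}$. Neither changes anything if
\begin{equation}\label{eq:claim}
o\in D\hat B_t\qquad\text{or}\qquad o\in D\hat B_{t+2}\setminus\hat B_{t+1}.
\end{equation}
To verify this, consider the hatted state at time $t-1$, in which $o$ is not $B$ and no node sees all three states.

If $o$ is $C$, then $o\ne o'$ and $z$ is a corner of $K$. The common neighbor of $o$ and $o'$ in $O$ sees $A$ and $C$, hence no $B$, and it lies in $\hat B_t$. If $o$ is $A$ and sees no $B$, then $o\in\hat B_t$. In the remaining case $o$ is $A$ and has a neighbor $j$ in state $B$. Then $j$ sees no $C$. Because $\hat B_{t+1}\subset\hat C_{t-1}$, no node seen by $j$ lies in $\hat B_{t+1}$, and in particular $o$ does not. Equation~(\ref{eq:rec}) gives $j\in\hat B_{t+2}$. This proves Eq.~(\ref{eq:claim}).

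Both orbits obey the recurrence for $B_n$ with $n\ge4$, so only $n=3$ remains. The nodes of $B_2\cap K$ have no effect on $B_3\cap O$, by Eq.~(\ref{eq:claim}). The outer neighbors of a node of $A_2\cap K$ lie in $\hat C_1$, so it suffices to show $\hat C_1\subset D\hat A_2$. At time $1$, nodes at positions $5$ and $6$ become $A$, and a node at position $4$ has a child at position $5$. A node at position $7$ has a parent in $O$, because the only nodes without one are the minima on $\Gamma$, whose positions are even. This completes the induction.

Finally, an interior node of $K$ sees only $C$ at odd times, and so it is $A$ at the following even times.
\end{proof}

\section{Pattern sensitivity and critical links}\label{sec:critical}

A link is \emph{critical} if its addition alone destroys the spiral. For a single link we can drop the assumption of compatibility and describe how the destruction proceeds.

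\begin{theorem}\label{th:single}
A generic link is critical if and only if it is re-entrant. In particular, a uniformly random link in $K$ is critical with probability tending to $11/512$ as $\lambda\to\infty$. If a generic critical link has length $d$ and gain $\gamma$, and its upstream endpoint $v$ is at distance $R$ from $Q$, then
\begin{equation}\label{eq:time}
T=\frac{6R(d+1)}{\gamma}+O(R+d).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Compatible links.} A negative cycle consists of a step $u\to v$ of cost $-1$ or $-2$ and a return walk that avoids the link. If the return walk ever steps toward $Q$, it costs at least $2$. So it moves only outward, and $u$ is downstream of $v$. The condition that $u\to v$ is compatible and has negative cost is then Eq.~(\ref{eq:reentrant}). Theorem~\ref{th:cycle} settles this case.

\emph{Incompatible links.} We show that these never disturb more than a few nodes. The initial positions of the endpoints form one of the nine pairs in the chains
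\begin{equation}\label{eq:chains}
\begin{gathered}
\{1,5\}\Rightarrow\{3,7\}\to\{0,4\}\Rightarrow\{2,6\},\\
\{0,5\}\Rightarrow\{2,7\}\to\{4,7\}\to\{1,4\}\Rightarrow\{3,6\}.
\end{gathered}
\end{equation}
A single arrow is one step in which the endpoints are harmless to each other. A double arrow stands for two steps. In the first, the endpoint at position $4$ or $5$ sees a $B$ through the link and becomes $C$, while the other nodes are unperturbed. In the second, this endpoint has a parent in state $B$ and returns to its regular state. Its neighbors stay regular, since $C$ is harmless and each of them still has a regular parent and a regular child.

The system thus reaches an unperturbed spiral state with one endpoint $z$ at position $6$ and the other endpoint $z'$ at position $6-\delta$, where $\delta=4$ or $3$. From then on only four nodes can be irregular: $z$, its two children, which share a state $z_1$, and their common child $z_2$. If $z$ is at position $p$ and the surrounding nodes are regular, then
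\begin{align*}
z&\text{ sees } z,\ z_1,\ \sigma(p-1),\ \sigma(p-\delta),\\
z_1&\text{ sees } z,\ z_1,\ z_2,\ \sigma(p),\ \sigma(p+2),\\
z_2&\text{ sees } z_1,\ z_2,\ \sigma(p+3).
\end{align*}
Starting from the regular states $CCB$ at $p=6$, rule~(\ref{eq:rule}) produces the cycles in Table~\ref{tab:defect}.

\begin{table}[b]
\caption{{\bf Localized defects of an incompatible link.} States of $z,z_1,z_2$ at successive times, labeled by the position $p$ of $z$. The last column is followed by the first. For $\delta=3$, the initial entry $CCB$ has the same successor as $CCA$.}
\label{tab:defect}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$p$&6&3&0&5&2&7&4&1\\ \hline
$\delta=4$&CCB&BCC&CCA&ACB&CCC&CBA&CCC&CAA\\
$\delta=3$&CCA&BCC&CCA&ACB&BCC&CCA&ACB&CCC
\end{tabular}
\end{ruledtabular}
\end{table}

It remains to confirm that the surrounding nodes stay regular. Each has a parent and a child outside the four-node block, so we need only check that the irregular entries are harmless. Those of $z_1$ are all $C$. The node $z$ is $B$ only for $p=2,3$ and $A$ only for $p=4,5$, which is harmless to its parents at $p-1$ and to $z'$ at $p-\delta$. The node $z_2$ is $B$ only for $p=4,5,6$ and $A$ only for $p=6,7,0,1$, which is harmless to its children at $p+3$. The defect therefore stays confined, and the spiral survives. Together with Eq.~(\ref{eq:prob}), this proves the first two assertions.

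\emph{Time to destruction.} An optimal walk never crosses a re-entrant link from $v$ to $u$. Indeed, the first such crossing ends either an initial segment or a closed subwalk of positive cost, which could be deleted. Successive crossings from $u$ to $v$ are separated by at least $d$ steps, and the free return has exactly this length.

For $i$ in the quadrant of $v$, a shortest lattice path from $v$ to $i$ is also a cheapest walk avoiding the link, since it makes only the necessary steps toward $Q$. Its cost is $|i-v|-\Psi(i)+\Psi(v)$, where $|i-v|$ is the lattice distance and $\Psi$ is the linear branch of the phase in that quadrant. Consequently
\begin{equation}\label{eq:target}
\Psi(i)+\Phi_k(i)=\min\{\Psi(i),\ \Psi(v)+|i-v|-\gamma m\},
\end{equation}
where $m=1+\lfloor(k-1-|i-v|)/(d+1)\rfloor$.

At the nearest corner of $Q$ the path costs $2R$, and $\Phi_k$ becomes negative at $k^*=1+R+(d+1)\lfloor2R/\gamma\rfloor$. As in the proof of Theorem~\ref{th:cycle}, $T\le3(k^*+7)$. On the other hand, reaching any node within distance two of $Q$ from $v$ costs at least $2(R-2)$. So $\Phi_k$ vanishes at all these nodes as long as $\gamma[1+k/(d+1)]\le2(R-2)$, and the rim is regular until time $6R(d+1)/\gamma-O(d)$. The two bounds give Eq.~(\ref{eq:time}).
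\end{proof}

Equation~(\ref{eq:target}) displays the change of pattern. Its first argument is the spiral, and its second is a target wave centered on $v$. By Eq.~(\ref{eq:solution}), the frequency of this wave exceeds the value $3/8$ of the spiral by $\gamma/[24(d+1)]$. The target wave therefore gains ground until it reaches the tip. Equation~(\ref{eq:time}) gives a quantitative form to the observation of Ref.~\cite{Song} that short links near the tip do the most damage. A long critical link destroys the spiral too, but more slowly.

The criterion also shows that no topological measure can identify critical links in this setting. A generic link with displacement $(3,3)$ is critical in the quadrant $\xi,\eta>0$ and is not critical in the quadrant $\xi<0<\eta$. The two networks are translates of each other, so every graph invariant takes the same value on both. They differ only in how the link is placed relative to the wave.

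\section{Discussion}\label{sec:discussion}

Reference~\cite{Song} found numerically that a single link can decide the fate of a spiral, and left open what distinguishes such a link. In the domain~(\ref{eq:domain}) we have given a necessary and sufficient condition, the probability that it is met, and the time the link takes to act. For many compatible links the condition becomes the existence of a negative cycle, which can be tested without running the dynamics. We have also derived the pinned three-armed spiral from the free one, together with its period and the sizes of its arms. The ideas that loops act as pacemakers~\cite{Qian,Isele} and that faster waves displace a spiral~\cite{Pumir} are well known. The present solution determines exactly which links create such a pacemaker.

The results have definite limits. They concern steep maps on the infinite lattice, and Theorem~\ref{th:pinned} requires a slope that grows with the degree in $K$. Equation~(\ref{eq:survival}) is proved for compatible links, since we have not analyzed how the defects of Table~\ref{tab:defect} respond to waves from other links. After the target wave reaches the free tip, we do not determine the further motion of the tip. Destruction in our sense therefore need not end in the global synchronization reported in Ref.~\cite{Song}, and we have not derived the synchronized and chimera-like windows described there. Theorem~\ref{th:smooth} constrains any such derivation: on a finite network a smooth state keeps its winding numbers, so a transition from a rotating wave to synchronization must involve phase slips.

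\begin{thebibliography}{99}
\bibitem{CH} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. {\bf 65}, 851 (1993).
\bibitem{He} D. He, G. Hu, M. Zhan, W. Ren, and Z. Gao, Phys. Rev. E {\bf 65}, 055204 (2002).
\bibitem{Wang} X. Wang, Y. Lu, M. Jiang, and Q. Ouyang, Phys. Rev. E {\bf 69}, 056223 (2004); arXiv:nlin/0312064.
\bibitem{Sinha} S. Sinha, J. Saram\"aki, and K. Kaski, Phys. Rev. E {\bf 76}, 015101 (2007); arXiv:cond-mat/0701121.
\bibitem{Qian} Y. Qian, X. Huang, G. Hu, and X. Liao, Phys. Rev. E {\bf 81}, 036101 (2010); arXiv:1001.2816.
\bibitem{Isele} T. Isele, B. Hartung, P. H\"ovel, and E. Sch\"oll, \emph{Excitation waves on a minimal small-world model}, arXiv:1412.5970.
\bibitem{Song} D. Song, Y. Wang, X. Gao, S.-X. Qu, Y.-C. Lai, and X. Wang, \emph{Pattern formation and transition in complex networks}, arXiv:1703.10952.
\bibitem{GLS} J. Gravner, H. Lyu, and D. Sivakoff, Ann. Appl. Probab. {\bf 28}, 3324 (2018); arXiv:1610.07320.
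\bibitem{CG} Y. Cai and R. Ghrist, \emph{Cyclic network automata and cohomological waves}, arXiv:1210.5232.
\bibitem{TSU} D. Takahashi, A. Shida, and M. Usami, J. Phys. A {\bf 34}, 10715 (2001).
\bibitem{TTMS} T. Tokihiro, D. Takahashi, J. Matsukidaira, and J. Satsuma, Phys. Rev. Lett. {\bf 76}, 3247 (1996).
\bibitem{Serra} J. Serra, \emph{Image Analysis and Mathematical Morphology} (Academic Press, London, 1982).
\bibitem{Pumir} A. Pumir \emph{et al.}, Phys. Rev. E {\bf 81}, 010901 (2010); arXiv:0902.3891.
\end{thebibliography}

\end{document}
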